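\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\fre}{\mathfrak e}
\newcommand{\calR}{\mathcal R}
\newcommand{\calC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\setminus}
\newcommand{\wti}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\av}[1]{\langle#1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\cvh}{cvh}
\DeclareMathOperator{\ca}{cap}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remarks}{Remarks}
\newtheorem*{definition}{Definition}

\begin{document}

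\title[Residual Polynomials Without PW and DCT]{Szeg\H{o}--Widom Asymptotics for Residual Polynomials Without the Parreau--Widom and DCT Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Szeg\H{o}--Widom asymptotics for the residual and Chebyshev polynomials of every compact set $\fre\subset\bbR$ whose reflectionless measures are all absolutely continuous, for instance every weakly homogeneous set. Neither the Parreau--Widom condition nor the Direct Cauchy Theorem is assumed. The hypothesis is necessary and sufficient for the asymptotics to hold stably under perturbations of the set, and there are Parreau--Widom sets on which the asymptotics fail. We also show that, for every regular set and every degree, the Widom factor lies between the norm of the Widom minimizer and twice that norm.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

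Let $\fre\subset\bbR$ be compact and regular for potential theory, let $\Omega=\ol\bbC\bs\fre$, and fix $x_0\in\bbR\bs\fre$. The components of $\ol\bbR\bs\fre$ are the \emph{gaps} of $\fre$. Among polynomials of degree at most $n$ that equal $1$ at $x_0$, the \emph{residual polynomial} $R_n$ has the least sup norm on $\fre$. We call this norm $r_n$. With $g$ the Green's function of $\Omega$ with pole at infinity, the \emph{Widom factor} is
\[
W_n=2r_n\cosh(ng(x_0)).
\]

Let $B$ be the multivalued analytic function on $\Omega$ with $|B|=e^{-g}$ and $B(x_0)>0$, and let $\chi$ be its character. The \emph{Widom minimizer} $F_n$ has the least sup norm $\norm{F_n}$ among analytic $\chi^n$-automorphic functions that equal $1$ at $x_0$. It exists by Montel's theorem, since $B^n/B(x_0)^n$ is a competitor, and it is unique (Proposition~\ref{P2.3}).

A regular set is a \emph{Parreau--Widom} (PW) set if the maxima of $g$ over the bounded gaps have a finite sum. A PW set obeys the \emph{Direct Cauchy Theorem} (DCT) if the norm of the Widom minimizer depends continuously on the character. Christiansen, Simon and Zinchenko \cite[Theorem~1.1]{CSZ5} proved that, for PW sets with DCT,
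\begin{equation}\label{1.1}
W_n-2\norm{F_n}\to0,\qquad e^{ng(x_0)}B^nR_n-F_n\to0,
\end{equation}
the second limit being locally uniform on the universal cover of $\Omega$.

For Chebyshev polynomials, the corresponding result is due to Widom \cite{Wid69} and Christiansen--Simon--Zinchenko \cite{CSZ1} for finite gap sets, and to Christiansen--Simon--Yuditskii--Zinchenko \cite{CSYZ} for PW sets with DCT. Eichinger, Luki\'c and Young \cite{ELY} treated rational functions under the same two hypotheses. Dukes and Zinchenko \cite{DZ} obtained asymptotics for an interval with isolated points added. On general PW sets, bounds on Widom factors are known \cite{CSZ5,CSZ6,DZ}.

We replace both hypotheses by a single weaker one. For a probability measure $\mu$ of compact support in $\bbR$, put $m_\mu(z)=\int(z-t)^{-1}d\mu(t)$.

\begin{definition}
For compact $X\subset\bbR$, the set $\calR(X)$ of \emph{reflectionless measures} consists of the probability measures on $X$ with $\Re m_\mu(x+i0)=0$ for Lebesgue a.e.\ $x\in X$. We call $X$ an \emph{AC set} if all of them are absolutely continuous.
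\end{definition}

We measure the failure of this property by
\begin{equation}\label{1.2}
s=\sup_{\mu\in\calR(E)}\mu_{\rm s}(\bbR),\qquad E=\{(x_0-x)^{-1}:x\in\fre\},
\end{equation}
where $\mu_{\rm s}$ is the singular part of $\mu$. Section~\ref{s2} collects preliminary facts, among them that $\fre$ is an AC set exactly when $s=0$, and that AC sets are regular.

Section~\ref{s3} proves that, for every regular set and every $n\ge1$,
\begin{equation}\label{1.3}
\norm{F_n}\le W_n\le2\norm{F_n}.
\end{equation}
Both constants are optimal. Section~\ref{s4} contains examples. In particular, it constructs PW sets on which $\liminf W_n/\norm{F_n}$ is as close to $1$ as we please. So \eqref{1.1} becomes false if DCT is simply omitted. Section~\ref{s5} proves the main result.

\begin{theorem}\label{T1.1}
Let $\fre\subset\bbR$ be a compact AC set and let $x_0\in\bbR\bs\fre$ lie in the gap $K_0$. Then
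\begin{equation}\label{1.4}
\frac{W_n}{\norm{F_n}}\to2,\qquad \frac{e^{ng(x_0)}B(z)^nR_n(z)}{F_n(z)}\to1,
\end{equation}
the second limit being locally uniform on $(\bbC\bs\bbR)\cup K_0$. If $\fre$ is also a PW set, then \eqref{1.1} holds.
\end{theorem}

\begin{remarks}
1. Every PW set with DCT is an AC set \cite{Yud11}, so this contains the theorem of \cite{CSZ5}.

2. Write $|\cdot|$ for Lebesgue measure. Poltoratski and Remling \cite{PR} showed that $\fre$ is an AC set if it is \emph{weakly homogeneous}, that is, if
\[
\limsup_{h\downarrow0}h^{-1}|\fre\cap(x-h,x+h)|>0\quad\text{for all }x\in\fre.
\]
Yuditskii \cite{Yud11} found weakly homogeneous PW sets without DCT, and Example~\ref{E4.1} is a weakly homogeneous set that is not PW.

3. We use ratios because no bound on $\norm{F_n}$ is available without PW. We make no claim of almost periodicity, which for generic PW sets forces DCT \cite[Theorem~1.5]{CSYZ}.

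4. The Chebyshev case is Corollary~\ref{C5.2}.
\end{remarks}

The AC condition is also necessary once the set is allowed to vary slightly with the degree. Write $\fre_j\to\fre$ if $|\fre\bs\fre_j|\to0$ and each neighborhood of $\fre$ contains $\fre_j$ for large $j$. Define
\[
\kappa=\inf\ \liminf_{j\to\infty}\ W_{n_j}^{(\fre_j)}\big/\norm{F_{n_j}^{(\fre_j)}},
\]
where the infimum is over all sequences of regular compact real sets $\fre_j\to\fre$ and all $n_j\to\infty$.

\begin{theorem}\label{T1.2}
For every regular compact $\fre\subset\bbR$ and every $x_0\in\bbR\bs\fre$,
\[
\frac2{1+s}\le\kappa\le2-s.
\]
In particular, $W_{n_j}^{(\fre_j)}/\norm{F_{n_j}^{(\fre_j)}}\to2$ for all $\fre_j\to\fre$ and $n_j\to\infty$ if and only if $\fre$ is an AC set.
\end{theorem}

Taking $\fre_j=\fre$ gives $\liminf W_n/\norm{F_n}\ge2/(1+s)$ on every regular set. We do not determine $\kappa$ exactly when $0<s<1$, and we do not decide whether \eqref{1.4} can hold for some fixed set that is not an AC set.

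\section{Basic Results}\label{s2}

For real $\xi\in L^2(\bbR)$ of compact support, put $\calC\xi(z)=\int\xi(t)(z-t)^{-1}dt$. Then
\begin{equation}\label{2.1}
\norm{\calC\xi(\cdot+i0)}_{L^2(\bbR)}=\sqrt2\,\pi\norm{\xi}_{L^2},\qquad |\Im\calC\xi|\le\pi\norm{\xi}_{L^\infty}.
\end{equation}
A probability measure $\mu$ on $[a,b]$ has the exponential representation
\begin{equation}\label{2.2}
m_\mu(z)=\frac{\exp\calC\xi(z)}{z-a},\qquad \xi(t)=-\frac1\pi\arg m_\mu(t+i0)\in[0,1],\quad t\in[a,b].
\end{equation}
We call $\xi$ its \emph{Krein function}. Let $X$ have convex hull $\cvh X=[a,b]$ and bounded gaps $(a_k,b_k)$. It is standard (see \cite{PR,Yud11}) that $\mu\in\calR(X)$ if and only if $\xi=\frac12$ a.e.\ on $X$ and $\xi=1_{(y_k,b_k)}$ on $(a_k,b_k)$. Here the points $y_k\in[a_k,b_k]$ are arbitrary. Equivalently,
\begin{equation}\label{2.3}
m_\mu(z)=\frac1{\sqrt{(z-a)(z-b)}}\prod_k\frac{z-y_k}{\sqrt{(z-a_k)(z-b_k)}}.
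\end{equation}

\begin{proposition}\label{P2.1}
A compact set $\fre\subset\bbR\bs\{x_0\}$ is an AC set if and only if $s=0$. Every AC set is regular.
\end{proposition}

\begin{proof}
Consider the analytic functions on $\Omega$ that have negative imaginary part in $\bbC_+$, are real on the gaps, and are purely imaginary a.e.\ on $\fre$. They include all $m_\mu$ with $\mu\in\calR(\fre)$. Any such function is strictly monotone on each gap. Comparing boundary arguments shows that it equals $(\alpha z+\beta)m_\mu$ for some $\mu\in\calR(\fre)$ and real $\alpha,\beta$, so its representing measure is $|\alpha t+\beta|\,d\mu$. Thus $\fre$ is an AC set exactly when all these functions have absolutely continuous representing measures. This property is invariant under $z\mapsto(x_0-z)^{-1}$, which proves the first claim.

Given $x\in\fre$, let each $y_k$ be the endpoint of its gap farther from $x$. Then
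\[
(z-x)m_\mu(z)=\exp\Big(\frac12\int_\fre\frac{\sgn(t-x)}{z-t}\,dt\Big),
\]
so $\mu$ has an atom at $x$ if $\int_\fre|t-x|^{-1}dt<\infty$. On an AC set the integral therefore diverges. Hence $\fre\cap\{2^{-j}<|t-x|\le2^{1-j}\}$ has length at least $2^{-j}j^{-2}$ for infinitely many $j$. Capacity is at least a quarter of length, so Wiener's criterion \cite[Theorem~5.4.1]{Ran} shows that $x$ is regular.
\end{proof}

From now on, unless we say otherwise, we work in the variable $(x_0-z)^{-1}$ and call it $z$ again. So $\fre$ becomes a compact set $E\subset\bbR\bs\{0\}$, the normalization point is $\infty$, and the Green's function $g_E=-\log|B_E|$ has its pole at $0$. A function $G$ is called \emph{real} if $G(\bar z)=\ol{G(z)}$. Define
\begin{align*}
A_n(E)&=\max\{|P(\infty)|: P\text{ a polynomial in }1/z,\ \deg P\le n,\ |P|\le1\text{ on }E\},\\
\Lambda_n(E)&=\max\{|G(\infty)|: G\text{ meromorphic on }\ol\bbC\bs E,\ |G|\le e^{ng_E}\},
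\end{align*}
where $G$ is single-valued. The maximizers that are positive at $\infty$ are
\[
P_n=R_n/r_n,\qquad G_n=F_n/(\norm{F_n}B^n).
\]
Thus $A_n=1/r_n$ and $\Lambda_n=e^{ng(x_0)}/\norm{F_n}$, and
\begin{equation}\label{2.4}
\frac{W_n}{\norm{F_n}}=\big(1+e^{-2ng(x_0)}\big)\frac{\Lambda_n}{A_n},\qquad
\frac{e^{ng(x_0)}B^nR_n}{F_n}=\frac{\Lambda_n}{A_n}\,\frac{P_n}{G_n}.
\end{equation}
By the Bernstein--Walsh inequality, $1\le A_n\le\Lambda_n\le e^{ng(x_0)}$.

The relation $\fre_j\to\fre$ is unaffected by the change of variable. Moreover,
\begin{equation}\label{2.5}
E_j\to E,\quad n_j\to\infty\quad\Longrightarrow\quad A_{n_j}(E_j)\to\infty.
\end{equation}
Indeed, for small $c>0$ the function $1-cz^{-2}$ has sup norm less than $1$ on a neighborhood of $E$, and we can use its powers. So the factor $1+e^{-2ng(x_0)}$ in \eqref{2.4} tends to $1$ in every limit we take.

A \emph{finite gap set} is a finite union of nondegenerate compact intervals. For such a set $E$ and $\mu\in\calR(E)$, write
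\[
\av{u}=\frac12\int\big(u(t+i0)+u(t-i0)\big)\,d\mu(t).
\]
By \eqref{2.3}, $\mu$ is absolutely continuous and $m_\mu(t\pm i0)=\mp i\pi\mu'(t)$. Suppose $h$ is meromorphic on $\ol\bbC\bs E$ and bounded near $E$, and that $hm_\mu$ is analytic there and vanishes at $\infty$. Collapsing the contour in Cauchy's formula onto $E$ gives
\begin{equation}\label{2.6}
h(z)m_\mu(z)=\Big\langle\frac{h}{z-\cdot}\Big\rangle,\qquad h(\infty)=\av h.
\end{equation}
The next result is a form of the description of the extremal function due to Widom \cite{Wid69}; see also \cite[Section~5]{CSYZ}.

\begin{proposition}\label{P2.2}
Let $E\subset[a,b]$ be a finite gap set. Then $G_n$ is unique and real, its zeros lie in the bounded gaps, and $|G_n|\to1$ at $E$. There is $\mu\in\calR(E)$ such that every meromorphic $H$ on $\ol\bbC\bs E$ with $He^{-ng_E}$ bounded satisfies
\begin{align}
|H(\infty)|&\le\Lambda_n\av{|H|},\label{2.7}\\
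\Big|\frac{H(z)}{G_n(z)}-\frac{H(\infty)}{\Lambda_n}\Big|^2&\le C_z\Big(\av{|H|^2}-\frac{|H(\infty)|^2}{\Lambda_n^2}\Big),\qquad z\notin[a,b].\label{2.8}
\end{align}
Here $C_z$ depends only on $z,a,b$ and is locally bounded on $\ol\bbC\bs[a,b]$.
\end{proposition}

\begin{proof}
Let $E$ have $\ell$ bounded gaps. For $y_k\in[a_k,b_k]$, let $B_y$ be the character automorphic function with $|B_y|=\exp(-\sum_kg_E(\cdot,y_k))$ and $B_y(\infty)>0$. Here $g_E(\cdot,y_k)$ has its pole at $y_k$, and is zero if $y_k$ is an endpoint. With $\omega$ denoting harmonic measure, the character of $B_y$ is given by the numbers
\[
\sum_k\omega\big(y_k,E\cap(-\infty,a_i]\big)\pmod1,\qquad i=1,\dots,\ell.
\]
As $y_k$ runs from $a_k$ to $b_k$, the $i$th sum changes by $-\delta_{ik}$. Identifying the ends of each gap, we get a continuous map of $\ell$-tori of degree $\pm1$, which is therefore onto.

Choose $y$ so that $G=B_y/B_E^n$ is single-valued, and define $\mu$ by \eqref{2.3}. The function $G$ is real, because $|G(\bar z)|=|G(z)|$ and $G(\infty)>0$. Since $m_\mu$ vanishes at the zeros of $B_y$, \eqref{2.6} applies to $h=H/G$. As $|G|=1$ on $E$, we get $|H(\infty)|\le G(\infty)\av{|H|}$. So $G$ is a maximizer and \eqref{2.7} holds.

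Now apply \eqref{2.6} to $h-h(\infty)$ and use the Schwarz inequality together with $\av{|h-h(\infty)|^2}=\av{|H|^2}-|h(\infty)|^2$. This gives \eqref{2.8}, because $|m_\mu(z)|\operatorname{dist}(z,[a,b])$ is locally bounded below, uniformly in $\mu$. Taking $H$ to be any maximizer in \eqref{2.8} gives uniqueness.
\end{proof}

For compact $X\subset\bbR$, let $X^\delta$ be the closed $\delta$-neighborhood of $X$ in $\bbR$. It is a finite gap set.

\begin{proposition}\label{P2.3}
Let $E$ be regular and fix $n$. Then $G_n$ is unique and real. As $\delta\downarrow0$, the quantities $A_n$, $\Lambda_n$ and $P_n/G_n$ for $E^\delta$ converge to those for $E$, the last locally uniformly on $\ol\bbC\bs\cvh E$.
\end{proposition}

\begin{proof}
Mark the objects for $E^\delta$ by a superscript $\delta$, and let $\gamma=\max_{E^\delta}g_E$. Then $\gamma\to0$ and $g_{E^\delta}\le g_E\le g_{E^\delta}+\gamma$. So $e^{-n\gamma}P_n$ and $e^{-n\gamma}G_n$ compete for $E^\delta$, while limit points of $P_n^\delta$ and $G_n^\delta$ compete for $E$. This proves convergence of $A_n$ and $\Lambda_n$. Since $R_n$ is unique \cite[Theorem~2.1]{CSZ5}, it also gives $P_n^\delta\to P_n$.

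Apply \eqref{2.8} on $E^\delta$ with $H$ any maximizer $G_n$ for $E$. Since $\av{|H|^2}\le e^{2n\gamma}$, we find that $G_n/G_n^\delta\to1$ locally uniformly off $\cvh E$. The remaining claims follow.
\end{proof}

\section{A Universal Bound and Consequences}\label{s3}

\begin{theorem}\label{T3.1}
For every regular compact $E\subset\bbR\bs\{0\}$ and every $n\ge1$,
\begin{equation}\label{3.1}
\tfrac12\big(\Lambda_n+\Lambda_n^{-1}\big)\le A_n\le\Lambda_n.
\end{equation}
\end{theorem}

\begin{remarks}
1. The first inequality is an equality for an interval. The second is an equality when $|E|=0$, since $E$ is then removable for bounded analytic functions.

2. The measures $\tau_x$ below are Aleksandrov--Clark measures, and averaging against them is a kind of Faber operator. K\"ovari and Pommerenke \cite{KP} used positivity of a Faber operator in a similar way for convex sets.
\end{remarks}

\begin{proof}
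Only the first inequality is in question. By Proposition~\ref{P2.3} we may take $E$ to be a finite gap set. Since $A_n\ge1$, we may assume $\Lambda_n>1$. Write $G=G_n$ and
\[
U=\{z\in\ol\bbC\bs E:|G(z)|>1\}.
\]
This open set is symmetric about $\bbR$ and contains $\infty$, and $|G|\to1$ at $\partial U$. By the maximum principle each component of $U$ contains a pole of $G$. So $U$ is connected and contains $0$. By symmetry, $U\cap\bbC_+$ is connected too. It is simply connected by the minimum principle, because $G$ has no zeros in $\bbC_+$.

A conformal map of $U\cap\bbC_+$ onto $\bbC_+$ extends by reflection to $U$. After a normalization, its inverse is a real conformal map
\[
\psi:\ol\bbC\bs X\to U,\qquad\psi(w)=w+O(1)\text{ at }\infty,
\]
where $X\subset\bbR$ is compact. Let $c=\psi^{-1}(0)\in\bbR\bs X$ and
\[
p=\tfrac12\big(G\circ\psi+1/(G\circ\psi)\big).
\]
As $w\to X$ we have $|G\circ\psi|\to1$, and so $\Im p\to0$. By Schwarz reflection, $p$ is analytic across $X$. Hence $p$ is a polynomial of degree at most $n$ in $(c-w)^{-1}$. Moreover $|p|\le1$ on $X$, and $p(\infty)=\frac12(\Lambda_n+\Lambda_n^{-1})$.

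Let $x\in E$. Since $x\notin U$, the function $(\psi(w)-x)^{-1}$ is analytic off $X$. It is real, maps $\bbC_+$ to $\bbC_-$, and is asymptotic to $1/w$. Therefore
\[
\frac1{\psi(w)-x}=\int_X\frac{d\tau_x(t)}{w-t}
\]
for a probability measure $\tau_x$ on $X$. Differentiate $k-1$ times at $w=c$ and use $\psi(c)=0$. This shows that, for $k\ge1$, $\int(c-t)^{-k}d\tau_x(t)$ is a polynomial in $1/x$ of degree at most $k$ with no constant term.

Thus $P(x)=\int p\,d\tau_x$ is a polynomial in $1/x$ of degree at most $n$ with constant term $p(\infty)$, and $|P|\le1$ on $E$. So $A_n\ge p(\infty)$.
\end{proof}

\begin{corollary}\label{C3.2}
The bounds \eqref{1.3} hold for every regular compact $\fre\subset\bbR$ and every $n\ge1$.
\end{corollary}

\begin{proof}
The lower bound follows from \eqref{2.4} and $A_n\le\Lambda_n$. Since $\norm{F_n}\ge1$, \eqref{3.1} gives $A_n\ge\cosh(ng(x_0))/\norm{F_n}$, which is the upper bound.
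\end{proof}

\section{Some Examples}\label{s4}

\begin{example}[An AC set that is not PW]\label{E4.1}
Here we use the original variable. Start with $\fre_0=\{0\}\cup\bigcup_{l\ge1}[4^{-l},2\cdot4^{-l}]$. Given $\fre_{l-1}$, choose a finite set $T_l$ in its gap $(2\cdot4^{-l-1},4^{-l})$ over which its Green's function has sum greater than $1$. Form $\fre_l$ by adding a short closed interval between each two neighboring points of $T_l$. Finite sets are polar, so if the intervals are short enough, the sums of the new Green's function over $T_1,\dots,T_l$ all still exceed $1$.

The set $\fre=\bigcup\fre_l$ is compact and weakly homogeneous, hence an AC set. Its Green's function is the limit of those of the $\fre_l$, so it has sum at least $1$ over each $T_l$. The points of $\bigcup T_l$ lie in distinct gaps of $\fre$. Hence $\fre$ is not PW.
\end{example}

The remaining examples rest on one mechanism. If part of a set is replaced by many tiny intervals, polynomials of a given degree are hardly affected. But $G_n$ is forced to be almost analytic across that part, and this costs a factor of $2$ there.

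\begin{proposition}\label{P4.2}
Let $Z\subset Y\subset\bbR\bs\{0\}$ be finite gap sets, let $\mu\in\calR(Y)$, and let $0<\eps<1$. There are arbitrarily large $n$, and for each of them a $\gamma>0$, such that
\[
\Lambda_n(X)/A_n(X)\le2-\mu(Z)+4\sqrt\eps
\]
for every regular compact $X\subset Y$ satisfying
\begin{equation}\label{4.1}
g_X\le\gamma\text{ on }Y,\qquad|X\cap I|\le\eps|I|+\gamma\text{ for all intervals }I\subset Z.
\end{equation}
\end{proposition}

\begin{proof}
We will twice use the fact that bounded pointwise convergence of analytic functions in a half-disk implies weak-$*$ convergence of their boundary values on the diameter.

Fix $n$. Let $\Lambda_n^*$ be the limit, as $\gamma\downarrow0$, of the supremum of $\Lambda_n(X)$ over the sets obeying \eqref{4.1}. Choose $X_k$, with $\gamma_k\to0$, such that $\Lambda_n(X_k)\to\Lambda_n^*$. Since $g_{X_k}\le g_Y+\gamma_k$, a subsequence of their maximizers converges off $Y$ to a real function $G_n^*$ with $|G_n^*|\le e^{ng_Y}$ and $G_n^*(\infty)=\Lambda_n^*$. The maximizer for $X_k$ is real on $Y\bs X_k$ and has boundary values of modulus at most $1$ on $X_k$. By \eqref{4.1} and weak-$*$ convergence,
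\begin{equation}\label{4.2}
|G_n^*(x+i0)|\le1,\qquad|\Im G_n^*(x+i0)|\le\eps\qquad\text{for a.e. }x\in Z.
\end{equation}

Now let $n\to\infty$ along a sequence for which the character of $B_Y^n$ tends to the trivial one. Passing to a subsequence, $B_Y^nG_n^*$ converges to a real single-valued analytic function $q$ on $\ol\bbC\bs Y$ with $|q|\le1$. Finite gap sets obey DCT, so $\Lambda_n(Y)e^{-ng_Y(\infty)}\to1$. By Theorem~\ref{T3.1},
\[
\limsup\Lambda_n^*/A_n(Y)\le2q(\infty).
\]
Since $A_n(X)\ge A_n(Y)$ for $X\subset Y$, it suffices to prove that $2q(\infty)\le2-\mu(Z)+3\sqrt\eps$.

Put $r=1-\sqrt\eps$. For $|\zeta|=1$,
\[
\Big|\Re\frac\zeta{1-r\zeta^2}\Big|=\frac{(1-r)|\Re\zeta|}{|1-r\zeta^2|^2}\le\frac1{1+r}\Re\frac{1+r\zeta^2}{1-r\zeta^2}.
\]
Taking $\zeta=B_Y^n(x+i0)$ and using \eqref{4.2}, we get, a.e.\ on the upper side of $Z$,
\[
\Re\frac{B_Y^nG_n^*}{1-rB_Y^{2n}}\le\frac1{1+r}\Re\frac{1+rB_Y^{2n}}{1-rB_Y^{2n}}+\frac\eps{1-r}.
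\]
The two analytic functions here converge boundedly in $\bbC_+$ to $q$ and $1$. So a.e.\ on $Z$,
\[
\Re q(x+i0)\le\frac1{2-\sqrt\eps}+\sqrt\eps\le\frac12+\frac32\sqrt\eps.
\]
By \eqref{2.6}, $q(\infty)=\int\Re q(x+i0)\,d\mu\le1-\frac12\mu(Z)+\frac32\sqrt\eps$, as required.
\end{proof}

To produce sets obeying \eqref{4.1}, take an interval $J=[c-d,c+d]$ and put
\[
J(N,\eps)=\{c+d\cos\theta:|\cos N\theta|\le\eps\}.
\]
This is a union of $N$ intervals in the interior of $J$. Write $\hat g$ for Green's functions with pole at $\infty$, and $\rho_J$ for the arcsine measure of $J$. Then
\begin{equation}\label{4.3}
\begin{gathered}
\hat g_{J(N,\eps)}\le N^{-1}\log(2/\eps)\text{ on }J,\qquad\rho_J(J(N,\eps))\le\eps,\\
|J(N,\eps)\cap I|\le\eps|J\cap I|+C_0|J|/N\quad\text{for all intervals }I,
\end{gathered}
\end{equation}
with $C_0$ absolute. The first bound holds because $J(N,\eps)$ is the preimage of $[-1,1]$ under a polynomial of degree $N$ that is bounded by $1/\eps$ on $J$. For the other two, note that in the variable $\theta$ the set has period $\pi/N$ and density $\frac2\pi\arcsin\eps\le\eps$, and integrate by parts.

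Finally, suppose $J$ does not contain the pole of $g_X$. Symmetry of the Green's function and Harnack's inequality on $\ol\bbC\bs J$ give
\begin{equation}\label{4.4}
g_X\le C_J\,\hat g_X\text{ on }J\qquad\text{for all regular }X\subset J.
\end{equation}

\begin{theorem}\label{T4.3}
In the setting of Theorem~\ref{T1.2}, $\kappa\le2-s$.
\end{theorem}

\begin{proof}
Let $\mu\in\calR(E)$, and let $K\subset E$ be compact and nonempty with $|K|=0$. It suffices to show that $\kappa\le2-\mu(K)$.

Changing the Krein function of $\mu$ to $\frac12$ on $E^\delta$ gives measures $\mu^\delta\in\calR(E^\delta)$, and by \eqref{2.2} they converge weakly to $\mu$ as $\delta\downarrow0$. So for large $j$ we can pick $\delta_j<1/j$ with $\mu^{\delta_j}(K^{1/j})\ge\mu(K)-1/j$. Let $Y_j=E^{\delta_j}$, and let $Z_j$ be $Y_j\cap K^{1/j}$ with its isolated points removed. Proposition~\ref{P4.2}, with $\eps=1/j$, supplies $n_j\ge j$ and $\gamma_j$.

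Let $E_j$ be the union of $\ol{Y_j\bs Z_j}$ and the sets $J(N,1/j)$, where $J$ runs over the components of $Z_j$. By \eqref{4.3} and \eqref{4.4}, $E_j$ obeys \eqref{4.1} when $N$ is large. Hence
\[
\limsup\Lambda_{n_j}(E_j)/A_{n_j}(E_j)\le2-\mu(K).
\]
Also $E_j\subset E^{\delta_j}$ and $|E\bs E_j|\le|K^{1/j}|\to0$, so $E_j\to E$. Now use \eqref{2.4} and \eqref{2.5}.
\end{proof}

Repeating the construction at infinitely many scales gives failure on one fixed set. As in Hasumi's example of a PW set without DCT (see \cite{Yud11}), the set consists of intervals that accumulate at a point where it is thin in length.

\begin{theorem}\label{T4.4}
For each $\eta\in(0,\frac12)$ there are a PW set $\fre\subset\bbR$ and a point $x_0\in\bbR\bs\fre$ with
\[
\liminf_{n\to\infty}W_n/\norm{F_n}\le1+2\eta.
\]
In particular, $W_n-2\norm{F_n}$ does not tend to zero.
\end{theorem}

\begin{proof}
Translate the variable so that the pole is at $-1$ instead of $0$. For $l\ge1$ put $J_l=[2^{-l},2^{1-l}]$, $\eps_l=\eta2^{-l}$ and $S_l=J_l(N_l,\eps_l)$. The $N_l$ will be chosen at the end, and will be so large that $h_l=N_l^{-1}\log(2/\eps_l)\le1$. Let
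\[
E=\{0\}\cup\bigcup_{l\ge1}S_l,\qquad Z_i=[0,2^{-i}],\qquad Y_i=Z_i\cup S_1\cup\dots\cup S_i\supset E.
\]

\emph{The set $E$ is PW.} Regard $\hat g_E$ as a subharmonic function on $\bbC$, and let $M(t)=\max_{|z|\le t}\hat g_E$. By \eqref{4.3}, $\hat g_{J_l}\le\hat g_{S_l}\le\hat g_{J_l}+1$. So, by scaling, there is $L>2$, independent of $l$, such that the minimum of $\hat g_{S_l}$ on $|z|=L2^{-l}$ is at least $1$ and at least twice its maximum on $|z|\le2^{1-l}$. Comparing $\hat g_E$ with $\hat g_{S_l}$ on $\{|z|<L2^{-l}\}\bs S_l$ gives
\[
M(2^{1-l})\le\tfrac12M(L2^{-l}),\qquad\hat g_E\le h_lM(L2^{-l})\text{ on }J_l.
\]
The first bound yields $M(t)=O(t^\alpha)$ as $t\downarrow0$, for some $\alpha>0$. So $0$ is a regular point, and $E$ is regular. Since $J_l\bs S_l$ has $N_l+1$ components, the second bound shows that the maxima of $\hat g_E$ over the bounded gaps have sum at most
\[
\sum_l2\log(2/\eps_l)\,M(L2^{-l})<\infty.
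\]
The PW property does not depend on the pole of the Green's function (see \cite[Section~3]{CSZ5}), so the corresponding set $\fre$ is PW.

\emph{A reflectionless measure concentrated on $Z_i$.} Let $\mu_i\in\calR(Y_i)$ have every $y_k$ at the right end of its gap. By \eqref{2.2}, on $Z_i$,
\[
d\mu_i(x)=\exp\Big(-\frac12\int_{Y_i\bs Z_i}\frac{dt}{t-x}\Big)\,d\rho_{Z_i}(x).
\]
For $t\in J_l$ with $l\le i$ we have $t(t-2^{-i})\ge(2^{1-l}-t)(t-2^{-l})$. So Jensen's inequality and \eqref{4.3} give
\begin{align*}
\mu_i(Z_i)&\ge\exp\Big(-\frac12\int_{Y_i\bs Z_i}\frac{dt}{\sqrt{t(t-2^{-i})}}\Big)\\
&\ge\exp\Big(-\frac\pi2\sum_{l\le i}\rho_{J_l}(S_l)\Big)\ge1-2\eta.
\end{align*}

\emph{Choice of the $N_l$.} Once $N_1,\dots,N_i$ are fixed, apply Proposition~\ref{P4.2} to $Y_i,Z_i,\mu_i,\eps_i$ to get $n_i\ge i$ and $\gamma_i$. Choose each $N_l$ so large that $h_l\le1$, and that $C_{[0,1]}h_l\le\gamma_i$ and $C_0/N_l\le\gamma_i$ for all $i<l$. By \eqref{4.3} and \eqref{4.4}, $X=E$ obeys \eqref{4.1} for every $i$. Therefore
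\[
\Lambda_{n_i}(E)/A_{n_i}(E)\le1+2\eta+4\sqrt{\eps_i}.
\]
The theorem follows from \eqref{2.4} and $\norm{F_n}\ge1$.
\end{proof}

\section{Szeg\H{o}--Widom Asymptotics}\label{s5}

By Theorem~\ref{T3.1}, $\Lambda_n\le2A_n$. For the opposite bound we would like to use $P_n+\sqrt{P_n^2-1}$ as a trial function, but it has cuts in the gaps of $E$. We remove them by truncating the density in an exponential representation. This device, altering a function through its boundary argument, is used for reflectionless measures in \cite{PR}.

\begin{theorem}\label{T5.1}
Let $E$ and $E_j$ be regular compact subsets of $\bbR\bs\{0\}$ with $E_j\to E$, and let $n_j\to\infty$. Write $A_j,\Lambda_j,P_j,G_j$ for the objects of degree $n_j$ on $E_j$, and define $s$ by \eqref{1.2}.

{\rm(a)} $\liminf\Lambda_j/A_j\ge2/(1+s)$.

{\rm(b)} If $s=0$, then $2P_j/G_j\to1$ locally uniformly on $\ol\bbC\bs\cvh E$.
\end{theorem}

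\begin{proof}
By Proposition~\ref{P2.3} we may replace each $E_j$ by a small neighborhood, and so assume that it is a finite gap set. Fix an interval $[a,b]$ whose interior contains $E$. We may assume $E_j\subset[a,b]$, and it suffices to prove (b) off $[a,b]$.

Let $\mu_j\in\calR(E_j)$ be the measure of Proposition~\ref{P2.2}. It is enough to prove both claims along a subsequence of any given subsequence. So we assume that $\mu_j$ converges weakly to a probability measure $\mu$, which is supported on $E$.

\smallskip
\emph{Step 1: the limit measure.} Let $\xi_j$ and $\xi$ be the Krein functions on $[a,b]$. We have $m_{\mu_j}\to m_\mu$ locally uniformly off $E$, so \eqref{2.2} gives $\xi_j\to\xi$ weakly in $L^2$. In each gap of $E$ the function $m_\mu$ is real and has at most one zero, so $\xi_j\to\xi$ a.e.\ off $E$. On $E$ we have $\xi_j\to\frac12$ in measure, because $|E\bs E_j|\to0$. It follows that $\mu\in\calR(E)$ and that $\xi_j\to\xi$ in $L^2$ norm.

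By \eqref{2.1} and \eqref{2.2}, $m_{\mu_j}(x+i0)\to m_\mu(x+i0)$ in measure on $[a,b]$. Hence the densities $w_j$ of $\mu_j$ converge in measure to the density $w$ of $\mu_{\rm ac}$. Split
\[
\mu_j=\alpha_j+\beta_j,\qquad d\alpha_j=\min(w_j,w)\,dx.
\]
By dominated convergence $\alpha_j\to\mu_{\rm ac}$ in norm. So the positive measures $\beta_j$ converge weakly to $\mu_{\rm s}$. Put $\sigma=\mu_{\rm s}(\bbR)\le s$.

\smallskip
\emph{Step 2: the sets $X_j=P_j^{-1}([-1,1])$.} We use the following consequences of the alternation theorem \cite[Proposition~3.7]{CSZ5}, stated in our variable. The set $X_j$ is real, and $E_j\subset X_j\subset\cvh E_j$. The function $P_j$ is strictly monotone on each component of $P_j^{-1}((-1,1))$, and each gap of $E_j$ meets at most one such component.

Off $X_j$ define, with the principal square root,
\[
D_j=\sqrt{1-P_j^{-2}},\qquad\Theta_j=\frac{1-D_j}{1+D_j}.
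\]
Then $\Re D_j>0$, $|\Theta_j|<1$ and $(1+\Theta_j)^2=4P_j^2\Theta_j$. So $\Theta_j$ vanishes only at $0$, and its boundary values obey
\begin{equation}\label{5.1}
|\Theta_j|=1,\qquad|1+\Theta_j|=2|P_j|\qquad\text{a.e.\ on }X_j.
\end{equation}
Reading off the boundary argument of $D_j$ gives
\begin{equation}\label{5.2}
\log D_j=\log D_j(\infty)+\calC\eta_j,\qquad\eta_j=-\tfrac12\sgn(P_jP_j')\,1_{X_j}.
\end{equation}
By \eqref{2.5}, $\Theta_j(\infty)\to0$. Harnack's inequality for $-\log|\Theta_j|$ then gives $D_j\to1$ off $[a,b]$. Hence $\eta_j\to0$ weakly in $L^2$. Since the $\eta_j$ are uniformly bounded, $\int_I\eta_j\to0$ uniformly over intervals $I$.

A compact interval $J\subset\bbR\bs E$ lies in a gap of $E_j$ for large $j$. Up to finitely many points, $J\cap X_j$ then consists of at most two intervals, on each of which $\eta_j$ is a constant $\pm\frac12$. So $|J\cap X_j|\to0$. Finitely many such $J$ exhaust $[a,b]\bs E$ up to arbitrarily small measure, so $|X_j\bs E|\to0$. Together with $|E\bs E_j|\to0$, this gives
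\begin{equation}\label{5.3}
|X_j\bs E_j|\to0.
\end{equation}

\smallskip
\emph{Step 3: trial functions.} Fix $r\in(0,1)$ and put $M=(1+r)/(1-r)$. Given $\delta>0$, choose a compact set $K$ with $|K|=0$ and $\mu_{\rm s}(\bbR\bs K)<\delta$. Choose an open set $V\subset\bbR$ containing $K$ with $|V|<\delta$. If $\sigma=0$, take $K=V=\emptyset$. Define
\[
\wti\eta_j=\eta_j1_{E_j\bs V},\qquad
\wti\Theta_j=\frac{1-\exp\calC\wti\eta_j}{1+\exp\calC\wti\eta_j},\qquad
H_j=\frac{(1+r)P_j}{1+r\wti\Theta_j}.
\]
Since $|\wti\eta_j|\le\frac12$, \eqref{2.1} shows that $\wti\Theta_j$ is analytic off $E_j\bs V$ and bounded by $1$. It vanishes at $\infty$. So $H_j$ is a real meromorphic function on $\ol\bbC\bs E_j$ with
\begin{equation}\label{5.4}
|H_j|\le Me^{n_jg_{E_j}},\qquad H_j(\infty)=(1+r)A_j.
\end{equation}
Its two boundary values have the same modulus, which we denote by $|H_j|$. Let $p\in\{1,2\}$. We estimate the integrals of $|H_j|^p$ against $\alpha_j$ and $\beta_j$ separately.

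For $|\zeta|=1$ we have $|1+r\zeta|\ge\frac{1+r}2|1+\zeta|$. So by \eqref{5.1}, a.e.\ on $E_j$,
\[
|H_j|\le\frac{|1+r\Theta_j|}{|1+r\wti\Theta_j|}\le1+\frac{|\Theta_j-\wti\Theta_j|}{1-r}.
\]
The map $u\mapsto(1-e^u)/(1+e^u)$ has derivative of modulus at most $1$ on the strip $|\Im u|\le\pi/2$. By \eqref{5.2}, therefore,
\[
|\Theta_j-\wti\Theta_j|\le|\log D_j(\infty)|+|\calC(\eta_j-\wti\eta_j)|.
\]
Let $v_j=(|H_j|-1)_+1_{E_j}$. From \eqref{2.1} and \eqref{5.3} we obtain
\[
\limsup_j\norm{v_j}_{L^2(dx)}\le\frac{\pi\sqrt\delta}{1-r}.
\]
Since $0\le v_j\le M$ and $d\alpha_j\le w\,dx$ with $w\in L^1$, it follows that
\begin{equation}\label{5.5}
\limsup_j\int|H_j|^p\,d\alpha_j\le1-\sigma+\phi(\delta).
\end{equation}
Here $\phi$ depends only on $r$ and $w$, and $\phi(\delta)\to0$ as $\delta\downarrow0$.

Next, by \eqref{5.3} and the weak convergence of $\eta_j$, we have $\wti\eta_j\to0$ weakly. These functions vanish on $V$. So $\wti\Theta_j\to0$ locally uniformly off $[a,b]\bs V$, and in particular uniformly on a compact neighborhood $V'\subset V$ of $K$. Thus $|H_j|\le2$ on $V'\cap E_j$ for large $j$. Since $\beta_j\to\mu_{\rm s}$ weakly, $\limsup\beta_j(\bbR\bs V')\le\delta$. Therefore
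\begin{equation}\label{5.6}
\limsup_j\int|H_j|^p\,d\beta_j\le2^p\sigma+M^p\delta.
\end{equation}

\smallskip
\emph{Step 4: conclusion.} By \eqref{2.7} and \eqref{5.4}--\eqref{5.6} with $p=1$,
\[
(1+r)\limsup A_j/\Lambda_j\le1+\sigma+\phi(\delta)+M\delta.
\]
Letting $\delta\downarrow0$ and then $r\uparrow1$ proves (a).

Suppose $s=0$. By (a) and Theorem~\ref{T3.1}, $\Lambda_j/A_j\to2$, so $H_j(\infty)/\Lambda_j\to(1+r)/2$. Now $H_j$ does not depend on $\delta$, so \eqref{5.5} and \eqref{5.6} give $\limsup\int|H_j|^2d\mu_j\le1$. By \eqref{2.8}, locally uniformly off $[a,b]$,
\[
\limsup_j\Big|\frac{H_j}{G_j}-\frac{1+r}2\Big|^2\le C_z\Big(1-\frac{(1+r)^2}4\Big)\le C_z(1-r).
\]
Since $\wti\Theta_j\to0$ there, we get $\limsup|P_j/G_j-\frac12|^2\le C_z(1-r)$. Letting $r\uparrow1$ proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.1}]
By Proposition~\ref{P2.1}, $\fre$ is regular and $s=0$. Theorem~\ref{T5.1}(b) with $E_j=E$ gives $2P_n/G_n\to1$ locally uniformly on $\ol\bbC\bs\cvh E$, which is the image of $(\bbC\bs\bbR)\cup K_0$. At $\infty$ this says $\Lambda_n/A_n\to2$. Now \eqref{1.4} follows from \eqref{2.4}.

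If $\fre$ is PW, then $\norm{F_n}$ is bounded, by Widom's theorem \cite{Wid71}, or by \eqref{1.3} and the bound on $W_n$ in \cite[Theorem~3.10]{CSZ5}. This gives the first limit in \eqref{1.1}. The differences in the second are bounded by $W_n+\norm{F_n}$ on the universal cover, and they tend to zero on an open set. Vitali's theorem finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.2}]
The lower bound follows from Theorem~\ref{T5.1}(a) and \eqref{2.4}, and the upper bound is Theorem~\ref{T4.3}. The last assertion then follows from \eqref{1.3} and Proposition~\ref{P2.1}.
\end{proof}

We end with the Chebyshev case, in the original variable. Let $T_n$ be the monic polynomial of degree $n$ with least sup norm $t_n$ on $\fre$. Take $x_0>\max\fre$ and put $F_n^\infty=F_n/F_n(\infty)$.

\begin{corollary}\label{C5.2}
For every regular compact $\fre\subset\bbR$, the function $F_n^\infty$ is a Widom minimizer normalized at infinity, and
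\[
1\le\frac{t_n}{\ca(\fre)^n\norm{F_n^\infty}}\le2.
\]
If $\fre$ is an AC set, this ratio tends to $2$, and $B^nT_n/(\ca(\fre)^nF_n^\infty)\to1$ locally uniformly on $\ol\bbC\bs\cvh\fre$.
\end{corollary}

\begin{proof}
The function constructed in Proposition~\ref{P2.2} depends only on the gap containing $x_0$. By the proof of Proposition~\ref{P2.3}, $G_n$ is therefore the same for all $x_0>\max\fre$. By continuity, $B^nG_n$ is also extremal at infinity, which is the first claim.

We have $P_n=T_n/t_n$ by \cite[Theorem~3.3]{CSZ5}, so the displayed ratio is the value of $G_n/P_n$ at infinity. Theorem~\ref{T3.1} gives $1\le G_n/P_n\le2$ at every $x_0>\max\fre$, and hence at infinity. For an AC set, Theorem~\ref{T5.1}(b) gives $G_n/P_n\to2$ locally uniformly on $\ol\bbC\bs\cvh\fre$, and both limits follow.
\end{proof}

\end{document}
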